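\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\iv}{^{-1}}
\newcommand{\ld}{\backslash}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\RRR}{\mathcal{R}}

\title[The Linearity of F-Quasigroups]{A Short Proof of the Linearity of F-Quasigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kepka, Kinyon and Phillips which
represents F-quasigroups as linear quasigroups over Moufang NK-loops. One
identity between translations yields linearity at the outset. The Moufang law
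then comes from the fact that the fixed points of an automorphism form a subloop.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A \emph{quasigroup} $(Q,\cdot)$ is a nonempty set with a multiplication whose
translations $L_x : y\mapsto xy$ and $R_x : y\mapsto yx$ are all bijective. We
put $x\ld y = L_x\iv(y)$ and $y/x = R_x\iv(y)$. A \emph{loop} is a quasigroup
having a neutral element. Loops, commutative or not, will be written additively,
with neutral element $0$. General references are \cite{Bel,Br,Pf}.

Each element $x$ of a quasigroup has the local neutral elements
$\alpha(x) = x\ld x$ and $\beta(x) = x/x$. An \emph{F-quasigroup} is a quasigroup
satisfying both of the laws
\begin{align*}
x\cdot yz &= xy\cdot \alpha(x)z , \tag{$F_l$}\\
zy\cdot x &= z\beta(x)\cdot yx . \tag{$F_r$}
\end{align*}
The notion goes back to Murdoch \cite{Mu} and covers both groups and distributive
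quasigroups. Belousov asked in 1967 which loops are isotopic to F-quasigroups
(\cite{Bel}, p.~216). Kepka \cite{Ke79} described the F-quasigroups isotopic to
Moufang loops, and Kepka, Kinyon and Phillips \cite{KKP} proved that there are no
others.

Their result is stated in the following terms. A loop $(Q,+)$ is \emph{Moufang} if
\begin{equation}\label{eq:M}
(x+(y+z))+x = (x+y)+(z+x)
\end{equation}
for all $x,y,z\in Q$. The \emph{nucleus} $N = N(Q,+)$ of a loop is the subgroup of
elements that associate, in each position, with any two elements. The
\emph{Moufang center} is
\[
K = K(Q,+) = \{a\in Q : (a+a)+(y+z) = (a+y)+(a+z)\ \ \forall y,z\in Q\}.
\]

\begin{definition}
A loop $(Q,+)$ is an \emph{NK-loop} if $Q = N+K$. A permutation $f$ of a Moufang
loop is \emph{admissible} if $x+f(x)\in N$ and $-x+f(x)\in K$ for every $x$.
\end{definition}

\begin{theorem}[\cite{KKP}, Theorem 1.2]
\label{thm:main}
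These two conditions on a quasigroup $(Q,\cdot)$ are equivalent.
\begin{enumerate}
\item $(Q,\cdot)$ is an F-quasigroup.
\item There are a Moufang NK-loop $(Q,+)$, commuting admissible automorphisms
$f,g$ of $(Q,+)$, and an element $e\in N$ such that $xy = f(x)+e+g(y)$ for all
$x,y\in Q$.
\end{enumerate}
\end{theorem}

The proof in \cite{KKP} constructs a loop isotope in which $f$ and $g$ are at first
only pseudoautomorphisms, and in which
\begin{equation}\label{eq:P}
x+(y+z) = (f(x)+y)+(p(x)+z), \qquad\text{where } x = f(x)+p(x).
\end{equation}
A calculation discovered by the program OTTER (\cite{KKP}, Theorem 5.2) reduces
this identity to a theorem of Pflugfelder \cite{Pf70}, so the loop is Moufang.
Structure theory for NK-loops is then developed to show that $f$ and $g$ are
automorphisms. It draws on diassociativity, on pseudoautomorphisms of Moufang
loops, and on Bruck's theorem that commutative Moufang loops are A-loops.

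We know of no other proof of the full theorem. Shcherbacov (\cite{Sh}, \S4.2)
approaches the isotopy statement through direct decompositions, which reduce it to
Belousov's theorem on distributive quasigroups \cite{BelDis}. Even for
distributive and trimedial quasigroups, Stanovsk\'y (\cite{St}, \S1.2) has called
for shorter and more conceptual proofs.

Here we reverse the order of the argument and prove linearity first. The key is
that each $R_{\alpha(x)}$ normalizes the set of right translations (Lemma
\ref{lem:key}). This at once makes $f$, $g$ and the left inner mappings into
automorphisms. Their fixed subloops give the inverse property, and \eqref{eq:M} is
then just \eqref{eq:P} followed by its mirror image. None of the tools listed above
for the proof in \cite{KKP} is needed, and we quote only the elementary facts in
Proposition \ref{prop:basic}. The construction also works with any prescribed
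neutral element, which in \cite{KKP} requires a further argument.

Some ingredients are borrowed. The identity \eqref{eq:P} and the translation form
of $(F_l)$ are taken from \cite{KKP} (Lemmas 6.3 and 3.1), which builds on
\cite{Ke79}. Proposition \ref{prop:adm} corresponds to the easy parts of Theorem 5.2
and Lemma 5.11 there. Lemma \ref{lem:fix} is a form of the result of Belousov's
school that left F-quasigroups have loop isotopes whose left inner mappings are
automorphisms (see \cite{Bel} and the references in \cite{Sh}). Passing to fixed
subloops of inner mappings is a familiar device in the theory of A-loops
\cite{BP}. All borrowed statements outside Proposition \ref{prop:basic} are proved
below.

The paper is arranged as follows. Notation is fixed in \S\ref{sec:prelim}, the key
lemma is proved in \S\ref{sec:F}, and \S\ref{sec:Moufang} interprets \eqref{eq:P}
in a Moufang loop. The implication (1)$\implies$(2) of Theorem \ref{thm:main} is
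Theorem \ref{thm:forward} in \S\ref{sec:linear}, and its converse is Proposition
\ref{prop:converse} in \S\ref{sec:converse}. Some known consequences are read off
in \S\ref{sec:forms}.

\section{Preliminaries}
\label{sec:prelim}

Mappings are composed from right to left. The translations of a loop $(Q,+)$ are
written $\lambda_x(y) = x+y$ and $\rho_x(y) = y+x$. The \emph{opposite} of a binary
operation is obtained by interchanging its arguments. Passing to the opposite
quasigroup interchanges $L_x$ with $R_x$, $\alpha$ with $\beta$, and $(F_l)$ with
$(F_r)$.

An \emph{autotopism} of $(Q,\cdot)$ is a triple $(\varphi,\chi,\psi)$ of
permutations with $\varphi(y)\chi(z) = \psi(yz)$ for all $y,z$. Autotopisms form a
group under componentwise composition. Set $\RRR = \{R_z : z\in Q\}$, and let
\[
\Gamma = \{\theta\in \mathrm{Sym}(Q) : \theta\RRR\theta\iv = \RRR\}
\]
be its normalizer. A permutation $\theta$ lies in $\Gamma$ exactly when for each $z$
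there is a $z'$ with $\theta(yz) = \theta(y)z'$ for all $y$. Indeed, this equation
says that $\theta R_z\theta\iv = R_{z'}$, and fixing $y$ in it shows that
$z\mapsto z'$ is bijective.

A loop has the \emph{inverse property} if each $x$ has an inverse $-x$ with
$-x+(x+y) = y = (y+x)-x$ for all $y$.

\begin{proposition}[\cite{Br}, Chapter VII]
\label{prop:basic}
\leavevmode
\begin{enumerate}
\item In a loop with the inverse property, $-(x+y) = -y-x$, and any $n$ satisfying
$n+(y+z) = (n+y)+z$ for all $y,z$ belongs to $N$.
\item A Moufang loop has the inverse property, its opposite is Moufang, and it
satisfies
\begin{equation}\label{eq:M2}
x+(y+(x+z)) = ((x+y)+x)+z .
\end{equation}
In particular, $x+(x+z) = (x+x)+z$ and $x+(y+x) = (x+y)+x$.
\end{enumerate}
\end{proposition}

\section{F-quasigroups}
\label{sec:F}

\begin{lemma}
\label{lem:left}
A quasigroup $(Q,\cdot)$ satisfies $(F_l)$ if and only if $L_x\in\Gamma$ for all
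$x\in Q$.
\end{lemma}

\begin{proof}
Clearly $(F_l)$ puts $L_x$ in $\Gamma$. Conversely, if $x\cdot yz = xy\cdot z'$ for
all $y$, then the choice $y = \alpha(x)$ gives $z' = \alpha(x)z$.
\end{proof}

\begin{lemma}
\label{lem:key}
If $(Q,\cdot)$ is an F-quasigroup, then $R_{\alpha(x)}\in\Gamma$ for all $x\in Q$.
\end{lemma}

\begin{proof}
By $(F_l)$ and $(F_r)$ respectively,
$L_xR_zL_x\iv = R_{\alpha(x)z} = R_zR_{\alpha(x)}R_{\beta(z)}\iv$. Hence
\begin{equation}\label{eq:word}
R_{\alpha(x)} = R_z\iv L_x R_z L_x\iv R_{\beta(z)} \qquad\text{for all } x,z\in Q.
\end{equation}
The same two laws say that $A_x = (L_x,L_{\alpha(x)},L_x)$ and
$B_z = (R_{\beta(z)},R_z,R_z)$ are autotopisms. The three components of the
autotopism $B_z\iv A_xB_zA_x\iv B_{\beta(z)}$ are the right side of \eqref{eq:word}
at the pairs $(x,\beta(z))$, $(\alpha(x),z)$ and $(x,z)$. This autotopism is
therefore $(R_{\alpha(x)},R_{\alpha^2(x)},R_{\alpha(x)})$. Its first and third
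components agree, so $R_{\alpha(x)}\in\Gamma$.
\end{proof}

\section{Moufang loops and NK-loops}
\label{sec:Moufang}

In this section $(Q,+)$ denotes a Moufang loop.

\begin{lemma}
\label{lem:K}
\leavevmode
\begin{enumerate}
\item $K = \{a\in Q : a+y = y+a\ \ \forall y\in Q\}$. In particular, $-K = K$.
\item If $a\in K$, then $3a = a+(a+a)\in N$.
\item Let $a\in K$ and $u\in Q$. Then $(u+a)+(y+z) = (u+y)+(a+z)$ for all $y,z$ if
and only if $u\in N+a$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1): If $a\in K$, then $a+(a+y) = (a+a)+y = (a+y)+a$, and $a+y$ is arbitrary.
If $a$ commutes with every element, then \eqref{eq:M} gives
\[
(a+y)+(a+z) = (a+(y+z))+a = a+(a+(y+z)) = (a+a)+(y+z).
\]
Negating $a+y = y+a$ shows that $-K = K$.

For the other parts, note that an identity $\psi(y+z) = \varphi(y)+z$ forces
$\varphi(0)\in N$. Indeed, $z=0$ gives $\psi = \varphi$, then $y=0$ gives
$\varphi = \lambda_{\varphi(0)}$, and Proposition \ref{prop:basic}(1) applies. Note
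also that $\lambda_a^2(y+z) = \lambda_a(y)+\lambda_a(z)$ for $a\in K$.

For (2): By \eqref{eq:M2} and (1),
\[
\lambda_a^3(y+z) = a+((a+y)+(a+z)) = ((a+(a+y))+a)+z = \lambda_a^3(y)+z .
\]

For (3): Replacing $y,z$ by $\lambda_a\iv(y),\lambda_a\iv(z)$ turns the identity into
$\lambda_{u+a}\lambda_a^{-2}(y+z) = \lambda_u\lambda_a\iv(y)+z$, whence $u-a\in N$.
Conversely, if $u = n+a$ with $n\in N$, add $n$ on the left to both sides of the
identity defining $K$.
\end{proof}

\begin{proposition}
\label{prop:adm}
Let $f$ be a permutation of $Q$, and define $p$ by $x = f(x)+p(x)$. The following
are equivalent.
\begin{enumerate}
\item $p(Q)\subseteq K$, and \eqref{eq:P} holds for all $x,y,z\in Q$.
\item $(Q,+)$ is an NK-loop and $f$ is admissible.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $-x+f(x) = -p(x)$, both conditions include $p(Q)\subseteq K$, so assume this.
By Lemma \ref{lem:K}(3), condition (1) then says that $f(x)\in N+p(x)$ for all $x$.
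As $f$ is onto, either condition makes $(Q,+)$ an NK-loop, so assume this too.

If $x = n+k$ with $n\in N$ and $k\in K$, then $x+N = N+k = N+x$. Thus $N$ is a
normal subloop, and by Lemma \ref{lem:K}(2) every element $u$ of $Q/N$ satisfies
$u+u = -u$. Writing $\equiv$ for congruence modulo $N$, we have
\[
f(x)\equiv p(x) \iff x\equiv f(x)+f(x) \iff x+f(x)\equiv 0 . \qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:opp}
The opposite of $(Q,+)$ has the same nucleus, the same Moufang center, and the same
admissible permutations. It is an NK-loop if $(Q,+)$ is one.
\end{lemma}

\begin{proof}
The claims about $N$, $K$ and $N+K$ follow from the definitions and Lemma
\ref{lem:K}(1). If $k = -x+f(x)\in K$, then $f(x) = x+k = k+x$. Hence $f(x)-x = k$
and $f(x)+x = (x+k)+x = x+(k+x) = x+f(x)$. So admissibility passes to the opposite
loop, and by symmetry it passes back.
\end{proof}

\section{Every F-quasigroup is linear over an NK-loop}
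\label{sec:linear}

For the whole of this section, $(Q,\cdot)$ is an F-quasigroup and $0$ is an
arbitrary element of $Q$. Put
\begin{equation}\label{eq:def}
f = R_{\alpha(0)}, \qquad x+y = f\iv(x)\cdot L_0\iv(y), \qquad
e = 0\cdot 0, \qquad g = \lambda_e\iv L_0 .
\end{equation}
Since $f(0) = 0 = L_0(\alpha(0))$, the quasigroup $(Q,+)$ is a loop with neutral
element $0$. Also $g(0) = 0$, and
\begin{equation}\label{eq:lin}
xy = f(x)+L_0(y) = f(x)+(e+g(y)).
\end{equation}
Thus $\RRR = \{\rho_zf : z\in Q\}$ and $\lambda_{f(x)} = L_xL_0\iv$. By Lemmas
\ref{lem:left} and \ref{lem:key}, the group $\Gamma$ contains $f$, every
$\lambda_x$, and $g$. Define $p : Q\to Q$ by $x = f(x)+p(x)$.

\begin{lemma}
\label{lem:fix}
Every $\theta\in\Gamma$ with $\theta(0) = 0$ is an automorphism of $(Q,+)$ commuting
with $f$. In particular, $f,g\in\Aut(Q,+)$ and $fg = gf$.
\end{lemma}

\begin{proof}
For each $z$ we have $\theta\rho_zf\theta\iv = \rho_{z'}f$ for some $z'$, and
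evaluation at $0$ gives $z' = \theta(z)$. Taking $z = 0$, we get
$\theta f\theta\iv = f$. Hence $\theta\rho_z\theta\iv = \rho_{\theta(z)}$ for all
$z$, which says that $\theta$ is an automorphism.
\end{proof}

\begin{lemma}
\label{lem:P}
The identity \eqref{eq:P} holds, $fp = pf$, and for all $x,y\in Q$,
\begin{equation}\label{eq:P0}
f(x)+(p(x)+y) = x+y = (f(x)+y)+p(x).
\end{equation}
\end{lemma}

\begin{proof}
As $\lambda_x\in\Gamma$ and $f\in\Aut(Q,+)$, for each $z$ there is a $z'$ with
$\lambda_x\rho_zf = \rho_{z'}f\lambda_x = \rho_{z'}\lambda_{f(x)}f$. That is,
$x+(y+z) = (f(x)+y)+z'$ for all $y$. Taking $y = p(x)$ gives $z' = p(x)+z$, which
proves \eqref{eq:P}. The cases $y = 0$ and $z = 0$ give \eqref{eq:P0}. Applying $f$
to $x = f(x)+p(x)$ gives $fp = pf$.
\end{proof}

We now study the set of associating triples,
\[
\AAA = \{(x,y,z) : (x+y)+z = x+(y+z)\}.
\]
Let $H(x)$ be the least subloop $H$ with $x\in H$ and $f(H) = H$. Note that
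$p(x)\in H(x) = H(f(x))$.

\begin{lemma}
\label{lem:triples}
\leavevmode
\begin{enumerate}
\item If $(x,y,z)\in\AAA$, then $(x,y,w)\in\AAA$ for all $w\in H(z)$.
\item $(x,y,z)\in\AAA$ if and only if $(y,z,p(x))\in\AAA$.
\item $\AAA$ is invariant under cyclic permutation of the entries.
\item $\AAA$ contains every triple with two entries in the same $H(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1): We have $(x,y,w)\in\AAA$ exactly when $w$ is fixed by
$\lambda_{x+y}\iv\lambda_x\lambda_y$. By Lemma \ref{lem:fix}, this mapping is an
automorphism commuting with $f$. So its fixed points form a subloop $H$ with
$f(H) = H$.

For (2): Choose $b$ with $p(x)+b = 0$. By \eqref{eq:P},
\begin{align*}
x+((y+z)+b) &= f(x)+(y+z), \\
x+(y+(z+b)) &= (f(x)+y)+(p(x)+(z+b)).
\end{align*}
The left sides agree when $y = 0$, so $p(x)+(z+b) = z$. The two equations now show
that $(f(x),y,z)\in\AAA$ if and only if $(y,z,b)\in\AAA$. Since
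$H(b) = H(p(x)) = H(pf(x))$, part (1) lets us replace $b$ by $p(f(x))$. As $f$ is
onto, (2) follows.

For (3): If $(y,z,x)\in\AAA$, then $(y,z,p(x))\in\AAA$ by (1), and so
$(x,y,z)\in\AAA$ by (2).

For (4): By (3), part (1) is valid in each of the three positions. By \eqref{eq:P0},
$(f(x),p(x),z)\in\AAA$ for all $z$. Hence $\AAA$ contains $(x,p(x),z)$, then
$(z,x,p(x))$, and then, by (2), $(x,z,x)$. It therefore contains $(s,z,t)$ for all
$s,t\in H(x)$, together with its cyclic shifts.
\end{proof}

\begin{proposition}
\label{prop:Moufang}
$(Q,+)$ is a Moufang NK-loop, $p(Q)\subseteq K$, and $f$ is admissible.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:triples}(4), each $H(x)$ is a group and $(Q,+)$ has the inverse
property. The same lemma and \eqref{eq:P0} give
\[
f(x)+(y+p(x)) = (f(x)+y)+p(x) = f(x)+(p(x)+y),
\]
so $p(x)$ commutes with every element. In particular $x = p(x)+f(x)$, and negating
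this gives $p(-x) = -p(x)$. Now write \eqref{eq:P} for $(-x,-z,-y)$ and negate both
sides. The result is the mirror image of \eqref{eq:P},
\begin{equation}\label{eq:mirror}
(y+z)+x = (y+p(x))+(z+f(x)).
\end{equation}
Applying \eqref{eq:P} and then \eqref{eq:mirror}, we find
\begin{align*}
(x+(y+z))+x &= \bigl((f(x)+y)+(p(x)+z)\bigr)+x \\
&= \bigl((f(x)+y)+p(x)\bigr)+\bigl((p(x)+z)+f(x)\bigr) \\
&= (x+y)+(z+x).
\end{align*}
The last step uses \eqref{eq:P0} and the equality $(z+p(x))+f(x) = z+x$, a case of
\eqref{eq:mirror}. Thus $(Q,+)$ is Moufang. Lemma \ref{lem:K}(1) gives
$p(Q)\subseteq K$, and Proposition \ref{prop:adm} gives the rest.
\end{proof}

\begin{lemma}
\label{lem:e}
$e\in N$.
\end{lemma}

\begin{proof}
Put $m = \beta(\alpha(0))$. At $x = \alpha(0)$, the law $(F_r)$ reads
$f(zy) = zm\cdot f(y)$. By \eqref{eq:lin} and Lemma \ref{lem:fix}, this is
\[
f^2(z)+(f(e)+fg(y)) = f(zm)+(e+fg(y)).
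\]
Set $t = f(zm)$ and $v = f(e)+fg(y)$; these range independently over $Q$. By
\eqref{eq:P0}, $e+fg(y) = v+p(e) = p(e)+v$. So $f^2(z)+v = t+(p(e)+v)$, and $v = 0$
gives $f^2(z) = t+p(e)$. Hence $(t,p(e),v)\in\AAA$ for all $t,v$. By Lemma
\ref{lem:triples}(2) and (3), $\AAA$ contains $(e,v,t)$ and its cyclic shifts.
\end{proof}

\begin{theorem}
\label{thm:forward}
The data \eqref{eq:def} satisfy condition \emph{(2)} of Theorem \ref{thm:main}.
Moreover, $g = L_{\beta(0)}$.
\end{theorem}

\begin{proof}
In view of \eqref{eq:lin}, Lemmas \ref{lem:fix} and \ref{lem:e}, and Proposition
\ref{prop:Moufang}, only the claims about $g$ remain. Since $e\in N$, we have
$xy = (f(x)+e)+g(y) = R_0(x)+g(y)$. Taking $x = \beta(0)$ gives $g = L_{\beta(0)}$.

Now apply \eqref{eq:def} to the opposite F-quasigroup, with the same element $0$.
The role of $f$ is played by $L_{\beta(0)} = g$, and the loop operation is
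\[
(x,y)\mapsto R_0\iv(y)\cdot g\iv(x) = y+x .
\]
By Proposition \ref{prop:Moufang}, $g$ is admissible for the opposite of $(Q,+)$.
By Lemma \ref{lem:opp}, it is admissible for $(Q,+)$.
\end{proof}

\section{Linear quasigroups over NK-loops}
\label{sec:converse}

\begin{proposition}
\label{prop:converse}
A quasigroup $(Q,\cdot)$ satisfying condition \emph{(2)} of Theorem \ref{thm:main}
is an F-quasigroup.
\end{proposition}

\begin{proof}
Here $\RRR = \{\rho_zf : z\in Q\}$ and $L_x = \lambda_{f(x)+e}\,g$. By Proposition
\ref{prop:adm}, the identity \eqref{eq:P} holds. So for all $w,z\in Q$,
\[
\lambda_w(\rho_zf) = \rho_{p(w)+z}\lambda_{f(w)}f = (\rho_{p(w)+z}f)\lambda_w
\qquad\text{and}\qquad
g(\rho_zf) = (\rho_{g(z)}f)g .
\]
Thus $\Gamma$ contains $g$ and every $\lambda_w$, hence every $L_x$, and Lemma
\ref{lem:left} gives $(F_l)$. By Lemma \ref{lem:opp}, the opposite quasigroup
satisfies condition (2) over the opposite loop, with $f$ and $g$ interchanged. This
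gives $(F_r)$.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\section{Arithmetic forms}
\label{sec:forms}

Following \cite{KKP}, call the data $(Q,+,f,g,e)$ of Theorem \ref{thm:main}(2) an
\emph{arithmetic form} of $(Q,\cdot)$. The first assertion below is contained in
Theorem 9.4 of that paper, and the second recovers the strong forms of its
Theorem 9.1.

\begin{corollary}
Each element $0$ of an F-quasigroup is the neutral element of exactly one arithmetic
form. If $0\in\alpha(Q)$, then $e\in N\cap K$.
\end{corollary}

\begin{proof}
Existence is Theorem \ref{thm:forward}. In any form with neutral element $0$, we
have $e = 0\cdot 0$, $L_0 = \lambda_e g$ and $xy = f(x)+L_0(y)$. Taking
$y = \alpha(0)$ gives $f = R_{\alpha(0)}$, so the form is \eqref{eq:def}. If
$0 = \alpha(r)$, then $r = r\cdot 0 = f(r)+e$, and so $e = p(r)\in K$.
\end{proof}

A quasigroup is \emph{distributive} if all of its translations are automorphisms. It
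is \emph{trimedial} if any three elements generate a subquasigroup satisfying
$xy\cdot zw = xz\cdot yw$. We also obtain the representations of these quasigroups
due to Belousov and Soublin \cite{BelDis,So} and to Kepka \cite{Ke76}.

\begin{corollary}
A distributive or trimedial quasigroup is an F-quasigroup, and the loop in each of
its arithmetic forms is a commutative Moufang loop.
\end{corollary}

\begin{proof}
A distributive quasigroup is idempotent, so $(F_l)$ and $(F_r)$ are its distributive
laws. In any form, $e = 0$ and $x = f(x)+g(x)$. Hence $g = p$ and
$Q = p(Q)\subseteq K$.

In a trimedial quasigroup,
$x\cdot yz = x\alpha(x)\cdot yz = xy\cdot\alpha(x)z$, and dually. In any form, expand
$0y\cdot z0 = 0z\cdot y0$ and cancel the nuclear elements $f(e)$ and $g(e)$. This
leaves $s+e+t = t+e+s$, where $s = fg(y)$ and $t = fg(z)$ are arbitrary. The case
$t = 0$ shows that $e$ commutes with every element, and then $s+t = t+s$.
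\end{proof}

\end{document}
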